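\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\NST}{\mathbf{NST}}
\newcommand{\MCor}{\mathbf{MCor}}
\newcommand{\MPST}{\mathbf{MPST}}
\newcommand{\MNST}{\mathbf{MNST}}
\newcommand{\CI}{{\mathbf{CI}}}
\newcommand{\RSC}{{\mathbf{RSC}}}
\newcommand{\Nis}{{\mathrm{Nis}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tr}{Tr}
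\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\car}{char}
\renewcommand{\phi}{\varphi}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rm}[Th]{Remark}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{Reciprocity sheaves and their cube-invariant lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, we identify semipure cube-invariant modulus sheaves with reciprocity sheaves carrying a ``slope filtration''. We also show that the canonical lift $\omega^\CI$ is exact in characteristic zero, and in no other characteristic.
\end{abstract}

\maketitle
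\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper sharpens the comparison between reciprocity sheaves and modulus sheaves made by Kahn, Saito and Yamazaki in \cite{KSY2}.

Let $k$ be a perfect field. Write $\RSC$ for the category of presheaves with transfers having SC-reciprocity, and $\CI\subset\MPST$ for the category of modulus presheaves with transfers which are invariant under $\bcube=(\P^1,\infty)$. By \cite[Th.~1]{KSY2}, forgetting the modulus defines a functor $\omega_\CI:\CI\to\RSC$ with a fully faithful right adjoint $\omega^\CI$. Results of Saito \cite{Sai} and R\"ulling--Saito \cite{RS1} allow one to restrict this adjunction to Nisnevich sheaves \cite[Th.~2.4.3]{KSY2}:
\[\omega_\CI:\CI_\Nis\rightleftarrows\RSC_\Nis:\omega^\CI.\]
The first version of \cite{KSY2} asserted that these functors are equivalences. The assertion was withdrawn, and a counterexample appears in \cite[Rem.~2.4.4]{KSY2}. This leaves three questions. Is the left exact functor $\omega^\CI$ exact? What is its essential image? Which other objects lie over a given reciprocity sheaf?

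To state the answers, put $\Lambda=\Q\cap(0,1)$. For $\lambda\in\Lambda$, let $\cA_\lambda\in\CI$ send a modulus pair $(\Xb,D)$ to the functions on its interior with poles bounded by $\lambda D$. Let $\cT\in \CI$ send it to the units on its interior. We call $G\in\CI$ \emph{saturated} if, for all $s,r\ge0$, the group
\[\Hom(\cA_{\lambda_0}\otimes\dots\otimes\cA_{\lambda_s}\otimes\cT^{\otimes r},G)\]
is independent of the $\lambda_l$, in the sense that the inclusions $\cA_\lambda\subset\cA_\mu$ for $\lambda\le\mu$ induce bijections. Let $\MNST\subset\MPST$ be the category of Nisnevich sheaves.

\begin{Th}\label{T1}\
\begin{enumerate}
\item (Th.~\ref{exact} and Prop.~\ref{charp}). The functor $\omega^\CI:\RSC_\Nis\to\MNST$ is exact if and only if $\car k=0$. In that case it commutes with all colimits and has a right adjoint.
\item (Th.~\ref{exact}). If $\car k=0$, then $\omega^\CI$ is an equivalence from $\RSC_\Nis$ onto the category of saturated objects of $\CI_\Nis$.
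\end{enumerate}
\end{Th}

For the third question we consider the category $\CI^{sp}_\Nis$ of \emph{semipure} sheaves, those $G$ for which $G\to\omega^\CI\omega_\CI G$ is injective. This is the category in which the purity theorems of \cite{Sai} hold. Assume $\car k=0$, let $\Omega^q$ be the sheaf of absolute differential $q$-forms, and set
\[\DD_q(F)=\Hom_{\RSC_\Nis}(\Omega^q,F)\qquad(F\in\RSC_\Nis,\ q\ge0).\]
Order $\Lambda\times\Z_{\ge0}$ lexicographically. A \emph{slope filtration} on $F$ is a family of subgroups $\Fil^{\lambda,i}\DD_q\subset\DD_q(F)$ with the following properties.
\begin{enumerate}
\item[(F1)] For each $q$ the family decreases in $(\lambda,i)$ and has union $\DD_q(F)$, and $\Fil^{\lambda,i}\DD_q=\Fil^{\lambda,q}\DD_q$ for $i\ge q$.
\item[(F2)] If $\phi\in\Fil^{\lambda,i}\DD_{q+p}$ and $\alpha\in\Omega^p_k$, then $\phi\circ(\alpha\wedge-)\in\Fil^{\lambda,i}\DD_q$.
\item[(F3)] If $\phi\in\Fil^{\lambda,i+1}\DD_{q+1}$, then $\phi\circ d\in\Fil^{\lambda,i}\DD_q$.
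\end{enumerate}
The pairs $(F,\Fil)$, with the morphisms of sheaves respecting the filtrations, form a category $\RSC^{\mathrm{fil}}_\Nis$.

\begin{Th}\label{T2}
(Th.~\ref{main}). If $\car k=0$, there is an equivalence of categories
\[\CI^{sp}_\Nis\xrightarrow{\ \sim\ }\RSC^{\mathrm{fil}}_\Nis.\]
Under it, $\omega_\CI$ forgets the filtration, and $\omega^\CI$ endows $F$ with the constant filtration $\Fil^{\lambda,i}\DD_q=\DD_q(F)$.
\end{Th}

The closest earlier work is that of R\"ulling and Saito. They attach a conductor to each semipure lift of $F$, and characterize the conductors which occur \cite[Th.~3]{RS1}. Theorem \ref{T2} classifies the lifts themselves, and shows that a conductor does not determine its lift. It also shows that Zariski--Nagata purity, established for $\omega^\CI F$ in \cite{RS2}, fails for some objects of $\CI^{sp}_\Nis$ (Corollary \ref{purity}). Exactness for \emph{reduced} normal crossing moduli is due to Saito \cite{Sai2}; Theorem \ref{exact} allows arbitrary multiplicities. With finite coefficients the objects $\cA_\lambda$ disappear, and Matsumoto \cite{Mat} studies motives with modulus in that setting.

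The proofs reduce everything to toric modulus pairs and then decompose by weights, as is done for $NK$-groups in \cite{CHWW}. The index $\lambda$ measures pole orders against the modulus; compare the rational moduli of Koizumi--Miyazaki \cite{KM}. The index $i$ counts logarithmic poles, as in Deligne's weight filtration. Differential forms enter through a theorem of R\"ulling, Sugiyama and Yamazaki \cite{RSY}, recently extended by Hiranouchi and Sugiyama \cite{HS}.

\begin{Rm}
Theorem \ref{T1} (2) does not assume semipurity. However, we do not classify the non-semipure objects of $\CI_\Nis$. In positive characteristic we prove only the failure of exactness.
\end{Rm}

\subsection*{Notation and conventions}
The field $k$ is perfect. It has characteristic zero from \S\ref{s2} on, except in \S\ref{sp}. A \emph{function field} is a finitely generated extension of $k$, and valuations are trivial on $k$. We write $K\{t_1,\dots,t_d\}$ for the henselization of $K[t_1,\dots,t_d]$ at the origin. Presheaves are evaluated on essentially smooth schemes, and on pairs over them, by passing to the colimit. Wedge signs are usually omitted.

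\section{Review of modulus sheaves and reciprocity sheaves}

\subsection{Modulus sheaves}
A modulus pair $N=(\Nb,D)$ consists of a separated $k$-scheme of finite type and an effective Cartier divisor whose complement $N^\circ$ is smooth. A smooth scheme $X$ is identified with $(X,\emptyset)$. Morphisms $(\Nb,D)\to(\Nb',D')$ are the left proper admissible finite correspondences between the interiors \cite{KMSY1}. A component is admissible if and only if $v(D)\ge v(D')$ for each valuation $v$ of its function field centred on its closure. The tensor product multiplies the total spaces and adds the divisors.

The category $\MPST$ consists of the additive presheaves on the category $\MCor$ of proper pairs. The exact functor $\tau_!$ of \cite[\S2.4]{KMSY1} extends $G\in\MPST$ to all pairs; we keep the letter $G$ for the extension. For a modulus pair $(\Nb,D+\Sigma)$ with $D,\Sigma$ effective, it satisfies
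\begin{equation}\label{Mrec}
G(\Nb-|\Sigma|,D)=\varinjlim_m G(\Nb,D+m\Sigma).
\end{equation}
We have $\omega_!G(X)=G(X)$ for smooth $X$, and $\omega_\CI$ is the restriction of $\omega_!$. Moreover $G\in\MNST$ if and only if $G$ induces a Nisnevich sheaf on the total space of every pair.

A \emph{modification} of $N$ is a proper morphism to $\Nb$ which is an isomorphism over $N^\circ$, with the pulled back divisor.

\begin{prop}[{\cite[Th.~4.5.5]{KMSY1}, \cite[Th.~4.2.4]{KMSY2}}]\label{sheafify}
The inclusion $\MNST\subset\MPST$ has an exact left adjoint $a_\Nis$. A section in $G(N)$ vanishes in $a_\Nis G$ if and only if it vanishes Nisnevich locally on some modification of $N$.
\end{prop}

By \cite[Th.~2.1.8, Prop.~2.1.9]{KSY2}, $\CI$ is a Serre subcategory of $\MPST$, closed under colimits. The left adjoint $h_0^\bcube$ of the inclusion is monoidal, and tensor products of objects of $\CI$ will be taken in $\CI$. Let $G\in\CI$, and let $P$ be a direct summand of $h_0^\bcube(M)$ with $M$ proper. We write $G(N\otimes P)$ for the corresponding summand of $G(N\otimes M)$. It is exact in $G$, and $G(-\otimes P)\in\CI$. In particular $G(P)=\Hom(P,G)$.

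\subsection{Reciprocity sheaves}
Recall that $\RSC=\omega_!(\CI)$. For $F\in\RSC$ put $\tF=\omega^\CI F$. Then $\omega_!\tF=F$. For $M$ proper, $\tF(M)$ consists of the $a\in F(M^\circ)$ such that $i_0^*\gamma^*a=i_1^*\gamma^*a$ for every smooth $S$ and every $\gamma:\bcube\otimes S\to M$.

\begin{thm}\label{known}\
\begin{enumerate}
\item \cite[Th.~6]{KSY1}, \cite[Th.~3.2.1]{KSY2}. If $H\in\RSC$ vanishes on function fields, it vanishes on essentially smooth local schemes. If $F\in\RSC_\Nis$ and $X$ is smooth and connected, then $F(X)\to F(k(X))$ is injective.
\item \cite[Th.~0.1]{Sai}, \cite[Cor.~4.16]{RS1}, \cite[\S2.4]{KSY2}. The category $\RSC_\Nis$ is Grothendieck, and closed under subobjects and quotients in the category $\NST$ of Nisnevich sheaves with transfers. If $F\in\RSC_\Nis$, then $\tF\in\CI_\Nis$.
\item \cite[Th.~2]{RS1}. Let $F\in\RSC_\Nis$ and $a\in F(X)$. Suppose that $\rho^*a\in\tF(\Spec K\{\pi\},\dv\pi)$ for every function field $K$ and every $\rho:\Spec K\{\pi\}[1/\pi]\to X$. Then $a$ generates an $\A^1$-invariant subsheaf of $F$.
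\item \cite[Th.~5.19]{RSY}. Assume $\car k=0$. Let $\G_a^\#$ and $\G_m^\#$ be the degree zero parts of $h_0^\bcube(\P^1,2\infty)$ and $h_0^\bcube(\P^1,0+\infty)$. The map $(x,y)\mapsto x\dlog y_1\cdots\dlog y_q$ identifies the sheaf associated to $\omega_!(\G_a^\#\otimes(\G_m^\#)^{\otimes q})$ with $\Omega^q$.
\end{enumerate}
\end{thm}

\section{Local structure of $\bcube$-invariant presheaves}\label{s2}

In this section $G$ is any object of $\CI$, and $\xi$ denotes the coordinate of $\bcube$.

\subsection{Monomials and weights}
For $N=(\Nb,D)$ and a rational number $\lambda>0$, let $\sO(N,\lambda)$ be the group of $a\in\sO(N^\circ)$ such that $v(a)\ge-\lambda v(D)$ for all valuations $v$ centred on $\Nb$. Traces make it a modulus presheaf with transfers. For $\lambda\in\Lambda$ we denote this presheaf by $\cA_\lambda$. It lies in $\CI$, because a section on $N\otimes\bcube$ is a polynomial in $\xi$ of degree at most $\lambda<1$. Put $\cT(N)=\sO(N^\circ)^\times$ and
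\[C_{m,n}=(\P^1,m0+n\infty),\qquad B_m=(\A^1,m0)\qquad(m\ge0,\ n\ge1),\]
with coordinate $t$. The next lemma refines, for $\P^1$, the computation of Suslin homology in \cite{RY}.

\begin{lemma}\label{curve}
The degree, the norm of $t$, and the traces of $t^j$ and $t^{-j}$ define an isomorphism
\[h_0^\bcube(C_{m,n})\xrightarrow{\sim}\Z\oplus\cT\oplus\bigoplus_{0<j<n}\cA_{j/n}\oplus\bigoplus_{0<j<m}\cA_{j/m},\]
where $\cT$ is omitted if $m=0$.
\end{lemma}

\begin{proof}
We treat $m>0$; for $m=0$, drop the conditions at $0$. Let $N$ be proper with $N^\circ$ connected. By the Newton polygon, the effective elements of $\MCor(N,C_{m,n})$ are the divisors of the polynomials $f=\sum_{i=0}^ea_it^{e-i}$ with
\[a_0=1,\quad a_e\in\sO(N^\circ)^\times,\quad a_i\in\sO(N,i/n),\quad a_{e-i}/a_e\in\sO(N,i/m)\quad(i>0).\]
By Newton's identities, giving the invariants in the statement amounts to giving $e$, $a_e$, the $a_i$ for $i<n$, and the $a_{e-i}/a_e$ for $i<m$.

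For every large $e$ these data can be prescribed, taking the other coefficients to be zero. Indeed, each function on $N^\circ$ lies in $\sO(N,\lambda)$ for large $\lambda$. This proves surjectivity.

If $f$ and $g$ have the same invariants, they differ only in coefficients with $i\ge n$ and $e-i\ge m$. Hence $f+\xi(g-f)$ satisfies the displayed conditions on $N\otimes\bcube$. This proves injectivity.
\end{proof}

In particular $\G_a^\#=\cA_{1/2}$ and $\G_m^\#=\cT$. We use the symbol $\cA_0$ through the convention
\[G(N\otimes\cA_0)=\varinjlim_{\lambda\to0}G(N\otimes\cA_\lambda).\]
Letting $n$ tend to infinity in Lemma \ref{curve} gives
\begin{equation}\label{dec}
G(N\otimes B_m)=G(N\otimes(\Z\oplus\cT))\oplus\bigoplus_{j>0}G(N\otimes\cA_0)\oplus\bigoplus_{0<j<m}G(N\otimes\cA_{j/m}),
\end{equation}
again without $\cT$ if $m=0$. We give the three kinds of summands the \emph{weights} $0$, $j$ and $-j$. Letting $m$ tend to infinity as well decomposes $G(N\otimes\G_m)$. By iteration, the value of $G$ on the tensor product of $N$ with $d$ curves $C_{m,n}$, $B_m$ or $\G_m$ is graded by the characters $\chi\in\Z^d$ of $\G_m^d$.

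\begin{lemma}\label{weights}
Let $f$ be a morphism between two such products, equivariant for a homomorphism $\rho$ of the tori. Then $f^*$ sends weight $\chi$ to weight $\chi\circ\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{curve}, the summands of nonzero weight are $\Q$-vector spaces, and $c\in(\Q^\times)^d$ acts in weight $\chi$ as $\chi(c)$ times a unipotent operator. So an equivariant map between summands of different weights is zero.
\end{proof}

\begin{definition}\label{mono}
A \emph{monomial} is an object
\[P=\cA_{\lambda_0}\otimes\dots\otimes\cA_{\lambda_s}\otimes\cT^{\otimes r}\qquad(s,r\ge0,\ \lambda_l\in\Lambda).\]
The $\lambda_l$ are its \emph{slopes}. We write $P_0$ for the symbol obtained by replacing all of them by $0$. If $\lambda_l=j_l/n_l$, we call
\[M=C_{0,n_0}\otimes\dots\otimes C_{0,n_s}\otimes C_{1,1}^{\otimes r}\]
a \emph{model} of $P$. Its coordinates are $t_0,\dots,t_s,y_1,\dots,y_r$.
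\end{definition}

Thus $P$ is a direct summand of $h_0^\bcube(M)$, and $G$ is saturated if and only if $G(P)\to G(P_0)$ is bijective for every $P$.

An element $a\in G(P)$ defines a section $a(x,y)$ of $\omega_!G$ on $\A^{s+1}\times\G_m^r$, which is a homomorphism in each of the variables $x_0,\dots,x_s,y_1,\dots,y_r$. The corresponding element of $G(M)$ restricts on $M^\circ$ to $a(t_0^{j_0},\dots,t_s^{j_s},y)$. The group $G(P_0)$ is a direct summand of $G(\G_m^{s+1+r})$, functorially in $G$. If $G$ is semipure, then $G(P)\subset G(P_0)$, and we identify $a$ with $a(x,y)$.

We shall also work over a smooth base $S$. If $\Nb$ is an $S$-scheme, correspondences $N\to M$ are the same as correspondences $N\to S\otimes M$ over $S$, and likewise for homotopies. They stay admissible when the pull-back of a divisor on $S$ is added on both sides. In particular, by Lemma \ref{curve}, multiplication on $\cA_\lambda$ makes $G(S\otimes\cA_\lambda)$ an $\sO(S)$-module, naturally in $S$.

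\subsection{Excision}
The next proof follows the method of Voevodsky's standard triples \cite[Lect.~11]{MVW} and Saito's $V$-pairs \cite[\S2]{Sai}. We give it in full, since $G$ is not assumed semipure.

\begin{prop}\label{excision}
Let $S=\Spec R$ be essentially smooth and henselian local, and $E$ an effective Cartier divisor on $S$. Put $Y=\Spec R\{t\}$ and $Z=\dv t$. For $n\ge1$, the map of cokernels
\[\frac{G(\A^1_S,E+nZ)}{G(\A^1_S,E)}\longrightarrow\frac{G(Y,E+nZ)}{G(Y,E)}\]
is bijective.
\end{prop}

\begin{proof}
All correspondences below are over $S$, so we omit $E$. The scheme $Y$ is the limit of connected affine \'etale neighbourhoods $t:X\to\A^1_S$ with $Z=t^{-1}(0)\simeq S$.

\emph{A compactification} (compare \cite[\S6.7]{BLR}). Let $\Xb_1\supset X$ be the normalization of $\P^1_S$ in the function field of $X$. The maps $H^1(\Xb_1,\sO((e-1)Z))\to H^1(\Xb_1,\sO(eZ))$ are surjections of finite $R$-modules, hence are bijective for large $e$. So some section of $\sO(eZ)$ generates it along $Z$. This section defines a morphism $\Xb_1\to\P^1_S$ with polar divisor $eZ$.

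Let $\Xb$ be its Stein factorization. Then $\Xb_1\to\Xb$ is an isomorphism near $Z$, and $Z$ is ample on $\Xb$. Shrink $X$ so that $X\subset\Xb$. Choose a section of a power of $\sO(Z)$ which vanishes on $\Xb-X$ and generates along $Z$, and let $X_\infty$ be its divisor. Shrinking again, we may assume that $X=\Xb-|X_\infty|$. This scheme is affine.

\emph{A correspondence.} Fix $m\ge1$. For large $e$, Serre vanishing gives $g\in H^0(\Xb,\sO(eZ))[u]$ with
\[t^eg\equiv t-u\ \text{ on }(n+1)Z,\qquad g\equiv1\ \text{ on }mX_\infty.\]
Its zero scheme $\beta\subset X\times\A^1$ is proper and affine over $\Spec R[u]$, hence finite. It is also flat, being a relative Cartier divisor. On $\beta$ we have $u=tw$ with $w\equiv1\bmod t^n$. Therefore $\beta$ is a morphism $(\A^1_S,nZ)\to(X,nZ)$, as well as a morphism $\A^1_S\to X$.

\emph{Injectivity.} The elements $t$ and $w$ of $\sO(\beta)$ are coprime, and $\sO(\beta)/(t)=R$. So the $u$-adic completion of $\sO(\beta)$ is the product of $R[[u]]$, in which $w\equiv1\bmod u^n$, and a ring in which $t$ is invertible. It follows that
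\[\Nm(t)\in uR^\times,\qquad\Tr(t^{-j})-u^{-j}\in R[u]\quad(0<j<n).\]
Hence all the invariants of Lemma \ref{curve} for the correspondence $t\circ\beta-1:(\A^1_S,nZ)\to C_{n,n'}$ are defined on $(\A^1_S,\emptyset)$, for every $n'$. By that lemma and \eqref{Mrec}, $\beta^*t^*$ induces the identity of $G(\A^1_S,nZ)/G(\A^1_S)$. As $\beta^*$ sends $G(X)$ to $G(\A^1_S)$, injectivity follows.

\emph{Surjectivity.} Let $a\in G(X,nZ)$. Choose $m$ such that $a$ comes from $G(\Xb,nZ+mX_\infty)$. Pull $g$ back to $\Xb_Y$ along the canonical map $u:Y\to\A^1_S$. Let $\Delta\subset X_Y$ be the graph of $Y\to X$, and $\delta$ the canonical section of $\sO(\Delta)$.

Since $t$ is \'etale and $Y$ is local, $(t-u)/\delta$ generates $\sO(-\Delta)$ along $Z_Y$. If $e$ was taken large enough, there is thus a section $h$ of $\sO(eZ-\Delta)$ which generates it along $Z_Y$ and $(X_\infty)_Y$, with $h\delta\equiv g$ on $(n+1)Z+mX_\infty$. Its divisor $\alpha$ is a finite correspondence from $Y$ to $X-Z$.

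The divisor of $g+\xi(h\delta-g)$ is finite over $Y\times\A^1$, and avoids $Z$ where $u\ne0$. We check that it is admissible as a correspondence
\[(Y,nZ)\otimes\bcube\to(\Xb,nZ+mX_\infty).\]
Let $v$ be a valuation centred on its closure, and put $\sigma=\max(0,-v(\xi))$. If the centre lies over $X_\infty$, the equation gives $mv(X_\infty)\le\sigma$. If it lies over $Z$, the equation reads $u=t+t^{n+1}(b+\xi b')$ with $b,b'$ regular, so either $nv(t)\le\sigma$ or $v(u)=v(t)$. This proves admissibility.

Consequently $a|_Y=(\beta^*a)|_Y-\alpha^*a$, and $\alpha^*a$ comes from $G(Y)$.
\end{proof}

A \emph{local normal crossing pair} is a pair $(Y,D)$ with $Y=\Spec K\{t_1,\dots,t_d\}$ and $D=\sum_{l\le c}n_l\dv t_l$, where $K$ is a function field and the $n_l$ are positive. Every henselization of a smooth scheme with a divisor of simple normal crossing support has this form.

\begin{cor}\label{local}
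Let $(Y,D)$ be as above.
\begin{enumerate}
\item The group $G(Y,D)$ is generated by the images of the groups $G(S_I\otimes\bigotimes_{l\in I}B_{n_l})$, where $I\subset\{1,\dots,c\}$ and $S_I=\Spec K\{t_l:l\notin I\}$.
\item If $c=d$ and $0<j_l<n_l$, the summand $G(K\otimes\bigotimes_l\cA_{j_l/n_l})$ of weight $(-j_1,\dots,-j_d)$ in $G(K\otimes\bigotimes_lB_{n_l})$ injects into $G(Y,D)$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition \ref{excision} to the variable $t_c$, and argue by induction on $c$. For (1), use the induction hypothesis for $G$ and for the $G(-\otimes C_{n_c,n'})$. For (2), use it for $G(-\otimes\cA_{j_c/n_c})$.
\end{proof}

\subsection{A vanishing criterion}
We need a standard property of the affine line; compare \cite[Lect.~22]{MVW} and \cite[\S4]{Sai}.

\begin{lemma}\label{line}
Let $K$ be a function field and $U\subset\A^1_K$ a dense open subset.
\begin{enumerate}
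\item The map $G(U)\to G(K(t))$ is injective. So is $G(\G^r_{m,K})\to G(K(t_1,\dots,t_r))$.
\item If $\A^1_K-U$ consists of rational points $c_1,\dots,c_p$ with $p\ge1$, then $G(U)$ is generated by the images of the $G(\A^1_K-c_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in G(U)$. It comes from $G(\P^1_K,\{w=0\}+n\infty)$ for some $n\ge1$ and some monic polynomial $w$ with zero set $\A^1_K-U$. Let $V=\Spec R$ be smooth and connected over $K$. A monic $f\in R[t]$ which is invertible modulo $w$ defines a correspondence $V\to U$. It also has a symbol
\[(\deg f,\ f,\ t^{-\deg f}f)\in J(V):=\Z\times(R[t]/w)^\times\times(1+t^{-1}R[t^{-1}]/t^{-n}).\]
If $f$ and $g$ have the same symbol, then $f+\xi(g-f)$ is an admissible homotopy. Every symbol of large degree occurs. Hence $f\mapsto f^*a$ induces a homomorphism $J(V)\to G(V)$, natural in $V$. For $V=U$ with coordinate $u$, it sends the symbol of $t-u$ to $a$.

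Let $w'\in K[t]$ be nonzero and prime to $w$. By the Chinese remainder theorem, every symbol is the quotient of the symbols of two polynomials congruent to $1$ modulo $w'$. So $a=0$ if $a$ vanishes on $U-\{w'=0\}$. This proves the first assertion of (1). The second follows one variable at a time, since $G(-\otimes\G_m^{r-1})\in\CI$.

In (2), the group $J(U)$ is the product of $\Z$ and of factors at $\infty,c_1,\dots,c_p$. Each component of the symbol of $t-u$ is defined over some $\A^1_K-c_l$, which gives the claim.
\end{proof}

\begin{prop}\label{vanish}
Let $Q\in\CI$, and let $S$ be essentially smooth and local.
\begin{enumerate}
\item If $\omega_!Q$ has zero sheafification, then $Q(S\times\G_m^r)=0$ for all $r\ge0$.
\item If $P$ is a monomial and $Q(\G_m^r\otimes P)=0$ for all $r\ge0$, then $Q(S\otimes P)=0$.
\item If $\omega_!Q$ has zero sheafification and $Q(P)=0$ for all monomials $P$, then $Q$ vanishes on all local normal crossing pairs, and $a_\Nis Q=0$.
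\end{enumerate}
\end{prop}

\begin{proof}
In (1) and (2) we may assume that $S$ is the spectrum of a function field, by Theorem \ref{known} (1). Then (1) follows from Lemma \ref{line} (1).

For (2), put $V_r(K)=Q(\G^r_{m,K}\otimes P)$. This is a $K$-vector space, through the factor $\cA_{\lambda_0}$. Call $K$ \emph{good} if $V_r(K)=0$ for all $r$; thus $k$ is good.

Let $L/K$ be finite. Transfers show that $V_r(K)\to V_r(L)$ is injective, with image the Galois invariants if $L/K$ is Galois. In the latter case the Galois action is semilinear, so $V_r(L)=L\otimes_KV_r(K)$. Hence finite extensions of good fields are good.

Let $K$ be good and $U\subsetneq\A^1_K$ dense open. The group $Q(U\otimes\G_m^r\otimes P)$ injects into its analogue over a finite extension $L$ which splits $\A^1_K-U$. That group vanishes by Lemma \ref{line} (2), since $V_{r+1}(L)=0$. So $K(t)$ is good, and therefore every function field is good.

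In (3), the hypothesis of (2) holds for every $P$ by the weight decomposition. By (1), (2) and \eqref{dec}, all the groups in Corollary \ref{local} (1) vanish for $Q$. So $Q$ vanishes on local normal crossing pairs. Resolution of singularities and Proposition \ref{sheafify} now give $a_\Nis Q=0$.
\end{proof}

\section{The functor $\omega^\CI$}

\subsection{Independence of the slopes}

\begin{thm}\label{sat}
For $F\in\RSC_\Nis$, the sheaf $\tF$ is saturated.
\end{thm}

\begin{proof}
Let $P$ and $M$ be as in Definition \ref{mono}, and let $a\in\tF(P_0)$. We begin with a local estimate. Let $K'$ be a function field and $L=K'\{\pi\}[1/\pi]$, with its normalized valuation $v$.

\begin{claim}\label{estimate}
Let $x\in(L^\times)^{s+1}$ and $y\in(L^\times)^r$. Modulo $F(K'\{\pi\})$, the element $a(x,y)\in F(L)$ comes from a section of $F(K'[\pi^{\pm1}])$ whose weights are all at least $v(x_0\cdots x_s)$.
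\end{claim}

On the torus, the section $a'(x,y)=a(x_0y_1\cdots y_r,x_1,\dots,x_s,y)$ has weight $(1,\dots,1)$ by Lemma \ref{weights}. So it belongs to $\tF(\cA_0^{\otimes(s+1+r)})$. We have
\[a(x,y)=a'(x_0/(y_1\cdots y_r),x_1,\dots,x_s,y),\]
and the product of the arguments on the right is $x_0\cdots x_s$. We may therefore assume $r=0$.

For a large integer $b$, write $x_l=\sum_{v(x_l)\le i<b}c_{li}\pi^i+x_l'\pi^b$ with $c_{li}\in K'$ and $x'_l\in K'\{\pi\}$. By additivity, $a(x)$ is a sum of terms $a(z_0\pi^{i_0},\dots,z_s\pi^{i_s})$ with $z_l\in K'\{\pi\}$ and $\sum i_l\ge v(x_0\cdots x_s)$. With the $z_l$ regarded as variables, such a term is a section on $\A^{s+1}\times\G_m$ of weight $\sum i_l$ in $\pi$, again by Lemma \ref{weights}. If $\sum i_l>0$, this section extends to $\A^{s+1}\times\A^1$, and the term lies in $F(K'\{\pi\})$. Otherwise all the $z_l$ lie in $K'$, because $b$ is large. This proves the claim.

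To prove the theorem, it suffices to show that $a(t_0^{j_0},\dots,t_s^{j_s},y)$ lies in $\tF(M)$. Indeed, it then lies in the summand $\tF(P)$, as one sees on the interior. Let $c\in F(\A^1_S)$ be its pull-back by some $\gamma:\bcube\otimes S\to M$, with $S$ connected. Put $K=k(S)$, and let $\sum_{j\ge0}c_j$ be the weight decomposition of $c$ in $F(\A^1_K)$. By Theorem \ref{known} (1), it is enough to show that $c_j=0$ for $j>0$.

By Puiseux's theorem, there are a finite extension $K'/K$ and $e\ge1$ such that, under $\xi=\pi^{-e}$, the correspondence $\gamma$ becomes a linear combination of points $(t,y)\in M^\circ(L)$. Points with some $t_l=0$ contribute nothing. For the others, admissibility gives
\[\sum_ln_l\max(0,-v(t_l))\le e.\]
Since $j_l<n_l$, it follows that $v(\prod t_l^{j_l})>-e$.

By Claim \ref{estimate}, there is $c'\in F(K'[\pi^{\pm1}])$ with weights $>-e$ such that the image of $c(\pi^{-e})-c'$ in $F(L)$ lies in $F(K'\{\pi\})$. Proposition \ref{excision} for $\tF$, with $n\to\infty$, shows that $c(\pi^{-e})-c'$ has no negative weights. As $c_j(\pi^{-e})$ has weight $-ej$, it vanishes for $j>0$. Taking transfers, we find that $c_j$ is torsion. It lies in a $\Q$-vector space, so it is zero.
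\end{proof}

\subsection{Exactness and the essential image}

\begin{thm}\label{exact}\
\begin{enumerate}
\item The functor $\omega^\CI:\RSC_\Nis\to\MNST$ is exact. So are the functors $F\mapsto\tF(P)$ and $F\mapsto\tF(Y,D)$, for every monomial $P$ and every local normal crossing pair $(Y,D)$.
\item For $G\in\CI_\Nis$, the unit $G\to\omega^\CI\omega_\CI G$ is an isomorphism if and only if $G$ is saturated.
\item The functor $\omega^\CI:\RSC_\Nis\to\MNST$ commutes with colimits and has a right adjoint.
\end{enumerate}
\end{thm}

\begin{proof}
(1) All these functors are left exact. Let $F\to F'$ be an epimorphism of sheaves, and let $Q$ be the cokernel of $\tF\to\tF'$ in $\CI$. Then $\omega_!Q$ has zero sheafification, so $Q(P_0)=0$ by Proposition \ref{vanish} (1). By Theorem \ref{sat}, $Q$ is saturated. Hence $Q(P)=0$ for all $P$, and Proposition \ref{vanish} (3) applies.

(2) The condition is necessary by Theorem \ref{sat}. Conversely, the unit is bijective on smooth schemes, hence on every $P_0$. If $G$ is saturated, it is therefore bijective on every $P$. Apply Proposition \ref{vanish} (3) to its kernel and cokernel.

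(3) Filtered colimits of Nisnevich sheaves are computed objectwise. They preserve saturation and commute with $\omega_!$. By (2), $\omega^\CI$ commutes with them, and by (1) it commutes with all colimits. The right adjoint exists because $\RSC_\Nis$ is Grothendieck.
\end{proof}

For $Y=\Spec K\{\pi\}$, part (1) says that every morphism of reciprocity sheaves is strict for the motivic ramification filtration of \cite{RS1}.

\subsection{Positive characteristic}\label{sp}

\begin{prop}\label{charp}
If $\car k=p>0$, then $\omega^\CI$ does not preserve the epimorphism $W_2\to\G_a$ of $\RSC_\Nis$.
\end{prop}

\begin{proof}
The coordinate $t$ lies in $\widetilde{\G}_a(\P^1,2\infty)$. Suppose that $\widetilde W_2\to\widetilde{\G}_a$ is an epimorphism in $\MNST$. The pair $(\P^1,2\infty)$ has no nontrivial modification. So, by Proposition \ref{sheafify}, $t$ lifts on an \'etale neighbourhood $U$ of $\infty$ whose fibre over $\infty$ is one rational point $x$.

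By \eqref{Mrec}, the lift $w$ lies in $\widetilde W_2(\overline U,2x+\Sigma)$. Here $\overline U$ is the smooth completion of $U$, and $\Sigma$ is any large enough divisor with support $\overline U-U$. Choose $f\in k(U)^\times$ with $f\equiv1\bmod\Sigma$ and $f\equiv1+t^{-1}\bmod2x$. Then $f^p\equiv1\bmod 2x+\Sigma$, so $p\cdot w(\dv f)=0$ by \cite[Rem.~2.2.3]{KSY2}.

On the other hand, for large $\Sigma$ the residue theorem shows that $w(\dv f)\in W_2(k)$ maps to
\[t(\dv f)=-\operatorname{Res}_x(t\dlog f)=-1\in k.\]
So $w(\dv f)$ is a unit of $W_2(k)$ and is not killed by $p$, a contradiction.
\end{proof}

\section{Slope filtrations}

In this section $F\in\RSC_\Nis$.

\subsection{The filtration attached to a lift}
For a monomial $P$ as in Definition \ref{mono} and $J\subset\{0,\dots,s\}$, put
\[\chi=x_0\cdots x_s,\qquad\theta_J=\chi\Big(\bigwedge_{l\in J}\dlog x_l\Big)\dlog y_1\cdots\dlog y_r.\]
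When all slopes equal $1/2$, part (1) below is a form of \cite[Th.~1.1]{HS}.

\begin{lemma}\label{D}\
\begin{enumerate}
\item The map $(\phi_I)\mapsto\sum\phi_I(\theta_I)$ is an isomorphism
\[\bigoplus_{I\subset\{1,\dots,s\}}\DD_{|I|+r}(F)\xrightarrow{\sim}\tF(P).\]
\item Every element of $\widetilde{\Omega^q}(P)$ has the form $\sum_{J\subset\{0,\dots,s\}}\alpha_J\theta_J$ with $\alpha_J\in\Omega_k^\bullet$. Every morphism $\Omega^p\to\Omega^q$ has the form $\eta\mapsto\alpha\eta+\beta\,d\eta$ with $\alpha,\beta\in\Omega^\bullet_k$.
\item The functors $\DD_q$ are exact and commute with colimits. They all vanish on $F$ if and only if $F$ is $\A^1$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem \ref{sat} we may replace $P$ by $P_0$. The case $s=0$ is then Theorem \ref{known} (4) and adjunction. In general, the part of weight $(1,0,\dots,0)$ of $\tF(\G_m^{s+1}\otimes\cT^{\otimes r})$ is $\bigoplus_I\tF(\cA_0\otimes\cT^{\otimes(|I|+r)})$. The substitution $x_0\mapsto\chi$ maps it isomorphically onto the part of weight $(1,\dots,1)$, which is $\tF(P_0)$.

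(2) The $\sum\alpha_J\theta_J$ are exactly the forms on the torus of weight $(1,\dots,1,0,\dots,0)$ which are homomorphisms in each $y_l$. The second assertion is the case $s=0$.

(3) The first assertion follows from Theorem \ref{exact}. If $F$ is $\A^1$-invariant, then $F(\A^1\times\G_m^q)$ has no part of weight one in the first variable, so $\DD_q(F)=0$. Conversely, suppose that all $\DD_q(F)$ vanish. By (1) and Proposition \ref{vanish} (2), we have $\tF(K\otimes\cA_\lambda)=0$ for every function field $K$. Thus $F(\A^1_K)=F(K)$, and we conclude by Theorem \ref{known} (1).
\end{proof}

\begin{definition}
Let $G\subset\tF$ be a subobject in $\MPST$. For $0\le i\le q$, let $\Fil_G^{\lambda,i}\DD_q$ consist of the $\phi\in\DD_q(F)$ such that
\[\phi(x_0\,dx_1\cdots dx_i\dlog y_1\cdots\dlog y_{q-i})\in G(\cA_\lambda^{\otimes(i+1)}\otimes\cT^{\otimes(q-i)}).\]
For $i>q$, put $\Fil_G^{\lambda,i}\DD_q=\Fil_G^{\lambda,q}\DD_q$. We call $G$ a \emph{lift} of $F$ if it is a sheaf and $\omega_!G=F$.
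\end{definition}

Every $G\in\CI^{sp}_\Nis$ is a lift of $\omega_!G$, through the unit map.

\subsection{The classification and its consequences}

\begin{thm}\label{main}
The functor $G\mapsto(\omega_!G,\Fil_G)$ is an equivalence $\CI_\Nis^{sp}\to\RSC_\Nis^{\mathrm{fil}}$. In particular, the lifts of $F$ correspond bijectively to the slope filtrations on $F$. The lift $\tF$ corresponds to the constant filtration.
\end{thm}

The proof is given in \S\S\ref{prelim} and \ref{proof}. Here are two applications.

\begin{cor}
If $F$ is $\A^1$-invariant, it has exactly one lift. Otherwise it has uncountably many. The lifts of $\G_a$ are the sheaves $\bigcup_{\lambda\in\Lambda'}\cA_\lambda$, where $\Lambda'$ is a nonempty initial segment of $\Lambda$.
\end{cor}

\begin{proof}
Each $\Lambda'$ defines a slope filtration, equal to $\DD_q(F)$ for $\lambda\in\Lambda'$ and to zero otherwise. So the first two assertions follow from Lemma \ref{D} (3). For $F=\G_a$ we have $\DD_0=k$ and $\DD_q=0$ for $q>0$, so there are no other slope filtrations. The stated sheaves realize them.
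\end{proof}

Up to a summand $\Z$, the counterexample of \cite[Rem.~2.4.4]{KSY2} is the lift $\cA_{1/2}$. The second index of the filtration accounts for a different phenomenon.

\begin{cor}\label{purity}
There are lifts $G\subsetneq G'$ of $\Omega^1$ which agree on every local normal crossing pair $(Y,D)$ with $|D|$ smooth. In particular they have the same conductor. On $(\P^1,2\infty)^{\otimes2}$, the form $x_0\,dx_1$ is a section of $G$ away from the point $(\infty,\infty)$, but is not a global section of $G$.
\end{cor}

\begin{proof}
Here $\DD_1=k$ and $\DD_q=0$ for $q>1$. Let $G'$ correspond to the filtration which is everything for $\lambda\le1/2$ and zero for $\lambda>1/2$. Replacing $\Fil^{1/2,i}\DD_1$ by zero for $i\ge1$ gives another slope filtration; let $G$ be its lift. By definition, $x_0\,dx_1$ lies in $G'(\cA_{1/2}^{\otimes2})$ and not in $G(\cA_{1/2}^{\otimes2})$.

The two filtrations agree for $i=0$. So Proposition \ref{values} below, with $h=0$, shows that $Q=G'/G$ vanishes on all $\G_m^r\otimes\cA_\lambda$. By Proposition \ref{vanish} (1), (2) and Corollary \ref{local} (1), we have $Q(Y,D)=0$ if $|D|$ is smooth. As $G$ is a sheaf, the remaining assertions follow.
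\end{proof}

\subsection{Preparatory results}\label{prelim}
From now on the factors of a monomial are arranged so that
\[\lambda_0=\dots=\lambda_h>\lambda_l\quad\text{for all }l>h.\]
We call $(\lambda_0,h)$ its \emph{type}, and put $i(J)=|J\cap\{0,\dots,h\}|$.

\begin{prop}\label{values}
Let $G\subset\tF$ be a subobject in $\MPST$, and $P$ a monomial of type $(\mu,h)$. The slopes $\lambda_l$ with $l>h$ are allowed to be zero. Under the isomorphism of Lemma \ref{D} (1),
\[G(P)=\bigoplus_{I\subset\{1,\dots,s\}}\Fil_G^{\mu,i(I)}\DD_{|I|+r}.\]
\end{prop}

\begin{proof}
Suppose first that $s=h$. Multiplication $\cA_\mu\otimes\cA_\mu\to\cA_\mu$ and the unit $\Z\to\cA_\mu$ are morphisms in $\CI$. So $G(P)$ is stable under the substitution $(x_0,x_l)\mapsto(x_0x_l,1)$. This substitution fixes $\theta_I$ if $l\notin I$ and kills it otherwise. Hence $G(P)$ is the sum of its intersections with the summands of $\tF(P)$.

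The form $\theta_I$ is obtained from the form defining $\Fil^{\mu,|I|}_G$ by substituting $x_0\prod_{l\notin I,\,l>0}x_l$ for $x_0$. Conversely, that form is recovered by setting these $x_l$ equal to $1$. This settles the case $s=h$.

We continue by induction on $s-h$. Let $H\in\CI$ be semipure. Write $\mu=j/n$, and let $\sigma(t,u)=(tu,u)$. This is an automorphism of $B_n\otimes\G_m$, and also a morphism $B_n\otimes B_n\to B_n\otimes\A^1$. We draw two conclusions.

(a) \emph{For $0<\lambda<\mu$ we have $H(\cA_\mu\otimes\cA_\lambda)=H(\cA_\mu\otimes\cA_0)$.} We may assume that $\lambda=j'/n$. An element of weight $(-j,-j')$ in $H(B_n\otimes\G_m)$ is $\sigma^*b$, with $b$ of weight $(-j,j-j')$. Since $j-j'>0$, the section $b$ extends to $B_n\otimes\A^1$. So $\sigma^*b$ extends to $B_n\otimes B_n$, which proves (a).

(b) \emph{The map $(a_0,a_1)\mapsto a_0(xx')+a_1(xx',x')$ is an isomorphism}
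\[H(\cA_\mu)\oplus H(\cA_\mu\otimes\cT)\xrightarrow{\sim}H(\cA_\mu\otimes\cA_0).\]
Indeed, up to the factor $-j$ on the second summand, it is the isomorphism $\sigma^*$ from weight $(-j,0)$ to weight $(-j,-j)$.

If $s>h$, apply (a) and (b) to the variables $x_0$ and $x_s$, absorbing the other factors of $P$ into $H$. The terms with $s\notin I$ make up $a_0$, and those with $s\in I$ make up $a_1$. The induction hypothesis gives the result.
\end{proof}

\begin{lemma}\label{axioms}
If $G$ is a lift of $F$, then $\Fil_G$ is a slope filtration.
\end{lemma}

\begin{proof}
Consider the inclusions
\begin{align*}
G(\cA_\lambda^{\otimes(i+2)}\otimes\cT^{\otimes r})&\subset G(\cA_\lambda^{\otimes(i+1)}\otimes\cA_0\otimes\cT^{\otimes r}),\\
G(\cA_\mu\otimes\cA_\lambda^{\otimes i}\otimes\cT^{\otimes r})&\subset G(\cA_\lambda^{\otimes(i+1)}\otimes\cT^{\otimes r})\qquad(\lambda<\mu).
\end{align*}
By Proposition \ref{values}, they give $\Fil_G^{\lambda,i+1}\subset\Fil_G^{\lambda,i}$ and $\Fil_G^{\mu,0}\subset\Fil_G^{\lambda,i}$. The filtration is exhaustive because $G(P_0)=\tF(P_0)$. This proves (F1).

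It remains to check (F2) and (F3) for $i\le q$. For (F2) we may take $\alpha=c\dlog b_1\cdots\dlog b_p$ with $c\in k$ and $b_l\in k^\times$. Then replace $x_0$ by $cx_0$, and specialize $p$ of the variables $y_l$ to the $b_l$. For (F3), set $x_0=1$.
\end{proof}

\begin{lemma}\label{invariance}
Let $G\subset\tF$ be a subobject in $\MPST$, and $G'=a_\Nis G\subset\tF$. Then $\Fil_{G'}=\Fil_G$.
\end{lemma}

\begin{proof}
Let $\phi\in\Fil_{G'}^{\lambda,i}\DD_q$ with $i\le q$. Put $\lambda=j/n$, $r=q-i$ and $Q=G'/G$. Consider $N=B_n^{\otimes(i+1)}\otimes\G_m^r$, with coordinates $t_0,\dots,t_i,y_1,\dots,y_r$, and put $x_l=t_l^{-j}$. By symmetry in the $x_l$, the sections
\[\phi\Big(\chi\Big(\bigwedge_{l\in J}\dlog t_l\Big)\dlog y_1\cdots\dlog y_r\Big)\qquad(|J|=i)\]
lie in $G'(N)$. Their classes in $Q$ vanish Nisnevich locally on a modification of $N$. The total space of this modification is dominated by the blow-up of a nonzero ideal $\mathfrak a$.

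Regard generators of $\mathfrak a$ as polynomials in the $t_l$ over $K=k(y)$. Cut the positive orthant by the hyperplanes on which two of the terms of these polynomials have the same order. Refine the result to a regular fan, and choose a cone of maximal dimension. We obtain torus coordinates $t_0',\dots,t_i'$ in which the $t_l$ have nonnegative exponents, and in which the terms in question are totally ordered by divisibility. So $\mathfrak a$ becomes invertible on $Y=\Spec K\{t_0',\dots,t_i'\}$, and $Y$ maps to the modification.

Let $D=\sum n_l\dv t_l'$ be the pull-back of the divisor of $N$. All the $n_l$ are positive, and $\chi=\prod_l(t_l')^{-\lambda n_l}$. The section
\[\phi(\chi\dlog t_1'\cdots\dlog t_i'\dlog y_1\cdots\dlog y_r)\]
is an integral combination of the previous ones, so it vanishes in $Q(Y,D)$. Up to a nonzero integer factor, it is the image of the class of $\phi(x_0\,dx_1\cdots dx_i\dlog y_1\cdots\dlog y_r)$ under
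\[Q(\cA_\lambda^{\otimes(i+1)}\otimes\cT^{\otimes r})\to Q(K\otimes\cA_\lambda^{\otimes(i+1)})\to Q(Y,D),\]
where the second map is given by the weight $(-\lambda n_l)_l$. Both maps are injective, by Lemma \ref{line} (1) and Corollary \ref{local} (2). Hence $\phi\in\Fil_G^{\lambda,i}\DD_q$.
\end{proof}

Now let $\Fil$ be any slope filtration on $F$. For $P$ of type $(\mu,h)$, define
\[\Phi(P)=\bigoplus_{I\subset\{1,\dots,s\}}\Fil^{\mu,i(I)}\DD_{|I|+r}\subset\tF(P).\]

\begin{lemma}\label{stable}
For every morphism $\psi:P'\to P$ of monomials, $\psi^*\Phi(P)\subset\Phi(P')$.
\end{lemma}

\begin{proof}
We use primes for the data attached to $P'$. Fix $I\subset\{1,\dots,s\}$ and $\phi\in\Fil^{\mu,i(I)}\DD_{|I|+r}$. By Lemma \ref{D} (2) we can write $\psi^*\theta_I=\sum_J\alpha_J\theta_J'$.

\begin{claim}\label{bound}
If $\alpha_J\ne0$, then $(\mu',i'(J))\le(\mu,i(I))$.
\end{claim}

Grant this, and let $\alpha_J\neq0$. By (F1) and (F2), $\phi'=\phi\circ(\alpha_J\wedge-)$ lies in $\Fil^{\mu',i'(J)}$. If $0\notin J$, then $\phi'(\theta_J')\in\Phi(P')$ by definition. If $J=\{0\}\sqcup I'$, then
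\[\theta_J'=d\theta'_{I'}+\sum_{l\notin J}\pm\theta'_{I'\cup\{l\}}.\]
We have $i'(I')=i'(J)-1$ and $i'(I'\cup\{l\})\le i'(J)$. So $\phi'(\theta'_J)\in\Phi(P')$ by (F3) and (F1). Summing over $J$ proves the lemma.

We now prove the claim. Choose models $M,M'$ of $P,P'$, with $x_l=t_l^{j_l}$ and $x_l'=(t_l')^{j_l'}$. The composite $h_0^\bcube(M')\to P'\to P\to h_0^\bcube(M)$ is the class of some $\gamma\in\MCor(M',M)$. Thus $\gamma^*\theta_I=\sum\alpha_J\theta_J'$.

Let $K$ be an algebraic closure of the field generated over $k$ by the $y_l'$ and by the $t_l'$ with $l>h'$. Let $\Gamma=\Q^{h'+1}$, ordered lexicographically, with positive basis $e_0,\dots,e_{h'}$. The field $L=K((\tau^\Gamma))$ of Hahn series is algebraically closed; let $v$ be its valuation. Embed the function field of $M'$ into $L$ by $t_l'\mapsto\tau^{-e_l}$ for $l\le h'$. The divisor of $M'$ then has valuation $-v(\chi')/\mu'>0$.

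Put $E=\Omega_K^\bullet\otimes_\Q\bigwedge^\bullet\Gamma$. The derivation $\sum c_\nu\tau^\nu\mapsto\sum(dc_\nu+c_\nu\nu)\tau^\nu$ induces a homomorphism of algebras $\Omega_L^\bullet\to E((\tau^\Gamma))$. If $z\in L^\times$ has leading coefficient $c$, then
\begin{equation}\label{dlog}
\dlog z\mapsto\dlog c+v(z)+(\text{terms of positive valuation}).
\end{equation}
The image of $\alpha_J\theta_J'$ is $\tau^{v(\chi')}$ times an element of $E$ of degree $i'(J)$ in $\Gamma$. There is no cancellation between different $J$. It therefore suffices to bound the coefficient of $\tau^{v(\chi')}$ in $\gamma^*\theta_I$.

Over $L$, the correspondence $\gamma$ is a linear combination of points $(t,y)\in M^\circ(L)$. Those with some $t_l=0$ contribute nothing. For the others, admissibility gives
\[\sum_l\frac{\max(0,-v(x_l))}{\lambda_l}+\sum_l|v(y_l)|\le\frac{-v(\chi')}{\mu'}.\]
Hence $v(\chi)\ge(\mu/\mu')v(\chi')$. By \eqref{dlog}, the value of $\theta_I$ at the point has valuation at least $v(\chi)$.

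If $\mu<\mu'$, the coefficient of $\tau^{v(\chi')}$ is therefore zero. If $\mu=\mu'$, only points with $v(\chi)=v(\chi')$ contribute to it. This equality forces $v(y_l)=0$ for all $l$, and $v(x_l)=0$ for $l>h$. By \eqref{dlog}, the coefficient then has degree at most $i(I)$ in $\Gamma$. This proves the claim.
\end{proof}

The last lemma is a variant of results in \cite{RS1,Sai2}.

\begin{lemma}\label{tame}
Let $\Xb$ be smooth and proper, and $D$ a reduced simple normal crossing divisor on it. Every $a\in\tF(\Xb,D)$ generates an $\A^1$-invariant subsheaf of $F$.
\end{lemma}

\begin{proof}
We check the condition of Theorem \ref{known} (3). Put $S=\Spec K\{\pi\}$. The map $\rho$ extends to $S\to\Xb$, which factors through a henselization of $\Xb$. By Corollary \ref{local} (1) and \eqref{dec} with $m=1$, the section $\rho^*a$ is a sum of terms $b(y_1,\dots,y_r)$, with $b\in\tF(S\otimes\cT^{\otimes r})$ and $y_l\in K\{\pi\}[1/\pi]^\times$.

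Write each $y_l$ as a unit times a power of $\pi$, and expand. This reduces us to terms $b(\pi,\dots,\pi)$. The section $b(t,\dots,t)$ on $S\times\G_m$ has weight zero by Lemma \ref{weights}, so it lies in $\tF(S\otimes C_{1,1})$. Setting $t=\pi$ gives an element of $\tF(S,\dv\pi)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
The functor is well defined by Lemma \ref{axioms}, and faithful by semipurity. The filtration of $\tF$ is constant by Lemma \ref{D} (1).

To see that the functor is full, let $G,G'$ be lifts of $F,F'$, and let $f:F\to F'$ respect the filtrations. Let $Q$ be the image of $G$ in the presheaf $\tF'/G'$. Then $\omega_!Q=0$, and $Q(P)=0$ for all $P$ by Proposition \ref{values}. By Proposition \ref{vanish} (3), $a_\Nis Q=0$. Since $G'$ is a subsheaf of $\tF'$, it follows that $\omega^\CI f$ maps $G$ into $G'$.

It remains to realize a given slope filtration $\Fil$ on $F$. For $M\in\MCor$, put
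\[G(M)=\{a\in\tF(M)\mid\psi^*a\in\Phi(P)\text{ for all monomials $P$ and all }\psi:P\to h_0^\bcube(M)\}.\]
This defines a subobject of $\tF$. By Lemma \ref{stable} we have $G(P)=\Phi(P)$, so $\Fil_G=\Fil$. By Lemma \ref{invariance} and Proposition \ref{values}, we also have $(a_\Nis G)(P)=\Phi(P)$. The definition of $G$ then gives $a_\Nis G\subset G$, so $G$ is a sheaf.

We must finally show that $\omega_!G=F$. Let $a\in F(X)$ with $X$ smooth, and let $F'\subset F$ be the subsheaf with transfers generated by $a$.

\begin{claim}\label{finite}
There is $\mu\in\Lambda$ such that $\DD_q(F')\subset\Fil^{\mu,q}\DD_q$ for all $q$.
\end{claim}

Let $F_\mu\subset F$ be the sum of the images of all $\phi\in\Fil^{\mu,q}\DD_q$, for all $q$. By Lemma \ref{D} (2), (3) and (F1)--(F3), we have $\DD_q(F_\mu)=\Fil^{\mu,q}\DD_q$. Since the filtration is exhaustive, all the $\DD_q$ vanish on $\varinjlim_{\mu\to0}F/F_\mu$. So this sheaf is $\A^1$-invariant.

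Choose a smooth compactification $\Xb$ of $X$ whose reduced boundary $D$ is a simple normal crossing divisor. Every section on $X$ of an $\A^1$-invariant sheaf has modulus $(\Xb,D)$. By Theorem \ref{exact} (3), the image of $a$ in some $F/F_\mu$ therefore has modulus $(\Xb,D)$. By Lemma \ref{tame}, the image of $F'$ in $F/F_\mu$ is $\A^1$-invariant. Hence $\DD_q(F')\subset\DD_q(F_\mu)$, which proves the claim.

Choose $M\in\MCor$ with interior $X$ such that $a\in\tF'(M)$, and an integer $n\ge1/\mu$. Let $M^{(n)}$ be obtained from $M$ by multiplying its divisor by $n$. We show that $a\in G(M^{(n)})$. Let $\psi:P\to h_0^\bcube(M^{(n)})$, where $P$ has largest slope $\lambda_0$.

If $\lambda_0<1/n$, then $\psi^*a\in\tF'(P)\subset\Phi(P)$ by Claim \ref{finite}.

If $\lambda_0\ge1/n$, choose a model $N$ of $P$, with $\lambda_l=j_l/n_l$. Then $P$ is also a summand of $h_0^\bcube(N^{(n)})$, of weight $nj_0$ in the first variable. The composite $h_0^\bcube(N^{(n)})\to P\to h_0^\bcube(M^{(n)})$ is the class of some
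\[\gamma\in\MCor(N^{(n)},M^{(n)})=\MCor(N,M).\]
Thus $\gamma^*a$ lies in $\tF(N)$, where all weights in the first variable are smaller than $n_0$. But it has weight $nj_0\ge n_0$. So $\gamma^*a=0$, and therefore $\psi^*a=0$.

In both cases $\psi^*a\in\Phi(P)$. Hence $a\in\omega_!G(X)$, and $G$ is a lift of $F$ with filtration $\Fil$. \qed

\end{document}
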